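\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

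\title{\bfseries Random Cayley Graphs Are Nonsingular\\Outside Small Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be any finite group, of order $N$. We prove that the adjacency operator
of a uniformly random Cayley graph or digraph of $G$ is singular on a given
irreducible rational representation of dimension $d$ with probability at most
\[
 CN^{-cd^{1/40}},
\]
where $C,c>0$ are absolute. It follows that random Cayley graphs are nonsingular
with high probability for all groups generated by a small multiple of $\log N$
elements, and that the failure probability is superpolynomially small for simple
groups. For digraphs, and for group matrices with independent signs, we find the
order of the singularity probability for every finite group, up to an arbitrarily
small polynomial error, and we decide exactly when it tends to zero. The proofs
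combine weight estimates for sums of left and right ideals, a duality inequality
for concentrated matrix coefficients, and a count of kernel vectors modulo
prime powers.
\end{abstract}

\smallskip
\noindent\textbf{Keywords.} Random Cayley graphs; group matrices; singularity
probability; anti-concentration; group codes.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.} 60B20, 05C25, 05C50, 20C15.

\section{Introduction}
Let $G$ be a group of order $N\ge2$, and let $X=\sum_gx_gg\in\Z G$ with $x_1=0$.
In the \emph{directed model}, the other coefficients are independent and uniform
in $\{0,1\}$. In the \emph{undirected model}, we require $x_g=x_{g^{-1}}$ and use
one independent uniform bit for each set $\{g,g^{-1}\}$. The group matrix
$(x_{gh^{-1}})_{g,h\in G}$ is the adjacency matrix of a uniformly random Cayley
digraph or graph. We ask how likely it is to be singular. Meckes~\cite{Meckes}
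studied this question for circulant sign matrices, and Miller~\cite{Miller}
settled it for directed circulants. We treat all finite groups.

The matrix represents multiplication by $X$ on $\Q G$. It is therefore singular
exactly when one of the events
\[
 \cF_V=\{X\text{ is not invertible on }V\}
\]
occurs, where $V$ runs over the irreducible $\Q G$-modules. Up to isomorphism
there are at most $N$ of these.

\begin{theorem}[Large representations]\label{thm:large}
There are absolute constants $C,c>0$ such that, in both models, for every finite
group $G$ and every irreducible $\Q G$-module $V$ of dimension $d$,
\begin{equation}\label{eq:large}
 \PP(\cF_V)\le CN^{-cd^{1/40}}.
\end{equation}
In particular, for each $A>0$ there is $d_A$ such that the union of the events
$\cF_V$ with $\dim V>d_A$ has probability $O(N^{-A})$.
\end{theorem}

\begin{corollary}\label{cor:examples}
In both models, the following hold.
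\begin{enumerate}
\item[(i)] If $G$ is generated by $s$ elements, then $X$ is singular with
probability at most $C^sN^{-1/2}$, for an absolute constant $C$.
\item[(ii)] If $G$ is simple, then $X$ is singular with probability
$O_A(N^{-A})$ for every $A>0$.
\end{enumerate}
A random Cayley digraph of the symmetric group $S_m$ is singular with probability
$(1+o(1))\sqrt{2/(\pi\,m!)}$.
\end{corollary}

In the directed model we can also evaluate the contribution of the small
representations. Put $\alpha_V=N^{-d/2}$ if the image of $\Q G$ in $\End(V)$ is a
division algebra, and $\alpha_V=N^{-d/2}\log N$ otherwise. For an integer
$d_0\ge2$, let $\mu(G,d_0)$ be the sum of $\alpha_V$ over the nontrivial
irreducible $\Q G$-modules of dimension at most $d_0$.

\begin{theorem}[Order of the singularity probability]\label{thm:order}
Fix $d_0\ge2$ and write $\mu=\mu(G,d_0)$. In the directed model, uniformly over
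all finite groups,
\begin{equation}\label{eq:order}
 \min\{1,\mu\}\ll_{d_0}\PP(X\text{ is singular})
 \ll_{d_0}\mu+N^{-(d_0-1)/2}\log N.
\end{equation}
If instead all $N$ coefficients are independent uniform signs, the same bounds
hold after $N^{-1/2}$ is added to $\mu$ for even $N$.
\end{theorem}

Let $t_1,t_2,t_3$ count the normal subgroups of $G$ whose quotient is,
respectively, of order $2$, cyclic of order $3$, $4$ or $6$, and dihedral of order
$6$, $8$ or $12$.

\begin{corollary}[Criterion]\label{cor:criterion}
Along any sequence of groups with $N\to\infty$, the random Cayley digraph is
nonsingular with probability tending to one if and only if
\[
 \frac{t_1}{\sqrt N}+\frac{t_2}{N}+\frac{t_3\log N}{N}\longrightarrow0.
\]
\end{corollary}

For $G=(\Z/2\Z)^s$ the two models coincide and $t_1=N-1$. The threshold
$s\asymp\log N$ in Corollary~\ref{cor:examples}(i) thus has the correct order.

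For matrices with independent signs, nonsingularity goes back to
Koml\'os~\cite{Komlos}, exponential bounds to Kahn, Koml\'os, and
Szemer\'edi~\cite{KKS}, and the optimal rate to Tikhomirov~\cite{Tikhomirov}; see
\cite{HSW} for sharp asymptotics and \cite{CTV} for symmetric matrices. A group
matrix has at most $N$ random bits and no independent rows. The results of
\cite{Meckes,Miller} use the factorization of a circulant determinant into linear
forms. For cyclic groups Miller obtains an asymptotic equivalence, which is finer
than \eqref{eq:order}. For other groups, earlier work concerns limiting spectra
\cite{MeckesAbelian,Adamczak}, or connection sets that are unions of conjugacy
classes~\cite{SZ}. To our knowledge, nonsingularity with high probability was open
for random Cayley graphs and digraphs of the symmetric groups and of the nonabelian
simple groups. The optimal polynomial Littlewood--Offord inequality
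\cite{Grebennikov} does not give it. That inequality loses a factor exponential in
the degree, which here can be nearly $\sqrt N$, and it never saves more than
$N^{-1/2}$.

The main obstacle is that a single bit changes $X$ by an operator of full rank, so
rows cannot be exposed one at a time. We count kernel vectors over finite rings,
as is done in other models in \cite{Huang,Ferber}. Equidistribution is available
only for primes up to a small power of $N$, and one such prime gives a bound too
weak to sum over all representations. If a character has many Galois conjugates,
we use all of its reductions modulo one prime. If it has few, we work modulo a high
power of the prime. Equidistribution then fails, but a duality inequality shows
that every large Fourier coefficient forces a sparser random walk to be highly
concentrated, and such concentration is limited by coranks modulo the prime
itself. Comparison with a sparser walk is an idea of Hal\'asz~\cite{Halasz} and of
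\cite{KKS}. Besides textbook material, we use only Dade's theorem on blocks with
cyclic defect groups~\cite{Dade}, stated in Section~\ref{sec:conjugates}.

Sections~\ref{sec:fourier} and~\ref{sec:weights} set up the Fourier and weight
estimates. Sections~\ref{sec:conjugates} and~\ref{sec:power} treat characters with
many and with few conjugates. Theorem~\ref{thm:large} is proved in
Section~\ref{sec:large}, and Theorem~\ref{thm:order} in Section~\ref{sec:small}.
We write $\log$ for the natural logarithm, $p$ for an odd prime, and $p_0$ for a
sufficiently large absolute constant.

\section{Fourier inversion and matrix algebras}\label{sec:fourier}
Fix $V$, and let $\chi$ be a complex irreducible constituent of its character. Put
\[
 n=\chi(1),\qquad f=[\Q(\chi):\Q],\qquad \lambda=N/(nf).
\]
The dimension $d$ is $nf$ times the Schur index, which divides $n$. The squared
degrees of the $f$ conjugates of $\chi$ sum to at most $N$. Hence
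\begin{equation}\label{eq:sizes}
 d\le n^2f\le N,\qquad n\le\lambda,\qquad f\ge N/\lambda^2.
\end{equation}
The determinants of $X$ in the representations affording the conjugates of $\chi$
are Galois conjugate, so on $\cF_V$ they all vanish.

Let $Z\mapsto Z^*$ be the involution of the group ring induced by
$g\mapsto g^{-1}$. Put $Z^\natural=Z$ in the directed model and
$Z^\natural=Z+Z^*$ in the undirected model. For $\psi:G\to\R/\Z$, extended
additively to $\Z G$, define
\[
 \psi^\natural(g)=\psi(g^\natural),\qquad
 \cE(\psi)=\sum_{g\in G}\sin^2(\pi\psi(g)).
\]
The function $\sqrt{\cE}$ satisfies the triangle inequality. In both models,
\begin{equation}\label{eq:charfn}
 |\EE\exp(2\pi i\psi(X))|\le2\exp(-\cE(\psi^\natural)/8).
\end{equation}
Indeed, each bit contributes a factor $|\cos\theta|\le\exp(-\sin^2\theta/2)$.
For an involution $g$ in the undirected model we also use
$\sin^2(2\theta)\le4\sin^2\theta$, and the factor $2$ absorbs the missing term
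$g=1$.

For a finite $G$-module $M$, let $\widehat M=\Hom(M,\R/\Z)$, with
$(gw)(v)=w(g^{-1}v)$. For $v\in M$ and $w\in\widehat M$, put
\[
 \psi_{v,w}(g)=w(gv),\qquad
 \cC_v=\{\psi_{v,w}^\natural:w\in\widehat M\}.
\]
Thus $\cC_v$ is the character group of $\{Z^\natural v:Z\in\Z G\}$. Fourier
inversion gives
\begin{equation}\label{eq:inversion}
 \PP(Xv=0)\le\frac2{|M|}\sum_{w\in\widehat M}e^{-\cE(\psi_{v,w}^\natural)/8}
 =\frac2{|\cC_v|}\sum_{\psi\in\cC_v}e^{-\cE(\psi)/8}.
\end{equation}
For $\tau>0$, let $Y_\tau\in\Z G$ have independent coefficients, each the
difference of two independent Poisson variables of mean $\tau/4$. Then
$\EE\exp(2\pi i\psi(Y_\tau))=e^{-\tau\cE(\psi)}$, and so
\begin{equation}\label{eq:walk}
 \PP(Y_\tau v=0)=\frac1{|M|}\sum_{w\in\widehat M}e^{-\tau\cE(\psi_{v,w})},\qquad
 \PP(Y_\tau^\natural v=0)=\frac1{|\cC_v|}\sum_{\psi\in\cC_v}e^{-\tau\cE(\psi)}.
\end{equation}
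Since its Fourier coefficients are positive, zero is a most likely value of
$Y_\tau v$.

We shall use two kinds of module $L=R^n$. In both, the action
$\rho:\Z_pG\to M_n(R)$ is surjective and $R/pR=\F_q$, where $q=p^a$.
\begin{enumerate}
\item[(A)] $L$ is a simple $\F_pG$-module, $R=\F_q$ is its endomorphism field, and
$j=1$.
\item[(B)] $p\nmid N$, the ring $M_n(R)$ is a direct factor of $\Z_pG$, and
$j\ge1$. Recall that for $p\nmid N$ the ring $\Z_pG$ is a product of matrix rings
over unramified extensions $R$ of $\Z_p$.
\end{enumerate}
Put $M=L/p^jL$ and $S=L/pL$. A vector of $M$ is \emph{primitive} if it is not in
$pM$.

\begin{lemma}[Matrix types]\label{lem:types}
In either setting and either model, the following hold.
\begin{enumerate}
\item[(i)] There are $z\ge1$ and $k>0$, with $z/k\le2q^{-j/2}$, such that
$|\cC_v|=|M|/z$ for every primitive $v$, and such that $X$ annihilates at least $k$
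primitive vectors whenever $\det\rho(X)=0$.
\item[(ii)] If the entries of $\mathbf v\in S^m$ span an $i$-dimensional space over
$\F_q$, then $|\cC_{\mathbf v}|\ge q^{i(n-i)}$.
\item[(iii)] A nonzero function belongs to $\cC_v$ for at most $q^2-1$ nonzero
$v\in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
We claim that, for some invertible matrix $\Phi$, the set
$\cH=\{\Phi\rho(Z^\natural):Z\in\Z_pG\}$ consists of all matrices, all symmetric
matrices, all Hermitian matrices, or all alternating matrices over $R$. In the
directed model this is clear. In the undirected model, let $I=\ker\rho$. If
$I\ne I^*$, these ideals are comaximal, so $\rho(Z+Z^*)$ is arbitrary. If $I=I^*$,
then $*$ induces an involution of $M_n(R)$. By the Skolem--Noether theorem it is
the adjoint for a unimodular symmetric, Hermitian, or alternating form. Take $\Phi$
to be the matrix of this form. As $p$ is odd, the $\rho(Z+Z^*)$ are exactly the
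self-adjoint matrices, and the claim follows. In every case $\Phi\rho(X)\in\cH$,
and $\cH$ is preserved by a change of basis of the form.

For (i), take $v=e_1$. Then $|\cC_v|$ is the number of first columns of elements of
$\cH$ modulo $p^j$. In the four cases, $z=1,\,1,\,q^{j/2},\,q^j$. If
$\det\rho(X)=0$, its kernel is a nonzero direct summand of $L$, so we may take
$k=q^j(1-q^{-1})$. In the alternating case both $n$ and the rank are even, so we may
take $k=q^{2j}(1-q^{-2})$.

For (ii), take the span to be that of $e_1,\ldots,e_i$. The lower $(n-i)\times i$
block of an element of $\cH$ is arbitrary.

For (iii), regard $\psi\in\cC_v$ as a character of $\cH$. It vanishes on the
matrices that annihilate $v$. Suppose this holds for three independent vectors,
which we take to be $e_1,e_2,e_3$. Every element of $\cH$ is a sum of elements
having at most two nonzero columns, and each of these annihilates one of the three
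vectors. Hence $\psi=0$.
\end{proof}

\section{Weights of matrix coefficients}\label{sec:weights}
Identify $\F_p$ with $p^{-1}\Z/\Z$, and let $\wt(\psi)$ be the size of the support
of $\psi\in\F_p^G$. Then
\begin{equation}\label{eq:weight}
 \cE(\psi)\ge4\wt(\psi)/p^2.
\end{equation}
An \emph{information set} of a subspace $\cC\subseteq\F_p^G$ is a set
$I\subseteq G$ such that restriction $\cC\to\F_p^I$ is bijective. The first lemma
is a form of a known bound for transitive codes; compare \cite{BM,RS}.

\begin{lemma}[One ideal]\label{lem:one}
If $\cC\subseteq\F_p^G$ is a subspace of dimension at most $D$, invariant under left
translations, then for $\theta>0$,
\[
 \sum_{\psi\in\cC}e^{-\theta\wt(\psi)}\le(1+pe^{-\theta N/D})^D.
\]
\end{lemma}
\begin{proof}
The bound increases with $D$, so assume $\dim\cC=D\ge1$. If $I$ is an information
set, then so is each $hI$, and $\wt(\psi)=D^{-1}\sum_h\wt(\psi|_{hI})$. By
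convexity,
\[
 e^{-\theta\wt(\psi)}\le\frac1N\sum_{h\in G}e^{-\theta(N/D)\wt(\psi|_{hI})}.
\]
Sum over $\psi$, using that $\psi|_{hI}$ runs once through $\F_p^{hI}$.
\end{proof}

In the undirected model, $\cC_v$ need not be invariant on either side. However, if
$v$ lies in an $\F_pG$-module of dimension at most $D$, then the functions
$w(gv)$ form a left-invariant space and the functions $w(g^{-1}v)$ form a
right-invariant space, each of dimension at most $D$. The next lemma therefore
applies to $\cC_v$ in both models.

\begin{lemma}[Two ideals]\label{lem:two}
Let $\cC_1,\cC_2\subseteq\F_p^G$ be subspaces of dimension at most $D$, invariant
under left and right translations respectively. For every subspace
$\cC\subseteq\cC_1+\cC_2$ and every $\theta>0$,
\begin{equation}\label{eq:two}
 \sum_{\psi\in\cC}e^{-\theta\wt(\psi)}
 \le\exp\left(\frac{216D^2\log^2p}{\theta N}\right).
\end{equation}
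\end{lemma}
\begin{proof}
Let $\cK\subseteq\cC$ be a nonzero subspace, and suppose the union $\Omega$ of the
supports of its elements has size $\beta N$. We first show that
\begin{equation}\label{eq:support}
 \dim\cK\le12\sqrt\beta\,D.
\end{equation}
This is trivial for $\beta>1/2$. Otherwise put $u=\lfloor(2\beta)^{-1/2}\rfloor$
and choose $g_1,\ldots,g_u,h_1,\ldots,h_u$ independently and uniformly from $G$.
The translate $g_i\cK h_l$ is supported on $g_i\Omega h_l$ and lies in
$\cC_1h_l+g_i\cC_2$. The sum of all $u^2$ translates thus has dimension at most
$2uD$.

Fix an information set $I\subseteq\Omega$ of $\cK$. Call a triple $(i,x,l)$ with
$x\in I$ \emph{private} if $g_ixh_l$ lies in no set $g_{i'}\Omega h_{l'}$ with
$(i',l')\ne(i,l)$. Each triple fails to be private with probability at most
$u^2\beta\le1/2$. So for some choice at least $u^2\dim\cK/2$ triples are private.
Their positions are distinct, and the sum of the translates restricts onto all
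functions on these positions. Hence $u^2\dim\cK/2\le2uD$, which gives
\eqref{eq:support}.

Let $F(\theta)$ be the sum in \eqref{eq:two}, and assume $\cC\ne0$. Include each
element of $G$ independently in a random set with probability $1-e^{-\theta}$, and
let $\cK$ now consist of the functions in $\cC$ vanishing on this set. Then
$F(\theta)=\EE|\cK|$, and
\[
 -F'(\theta)=\EE\sum_{\psi\in\cK}\wt(\psi)
 =(1-1/p)\,\EE\bigl(|\cK|\,|\supp\cK|\bigr)
 \ge\frac{N}{216D^2\log^2p}\,\EE\bigl(|\cK|\log^2|\cK|\bigr).
\]
Since $x\log^2x$ is convex for $x\ge1$, the last expectation is at least
$F\log^2F$. Thus $(1/\log F)'\ge N/(216D^2\log^2p)$. Integrating from $0$ to
$\theta$ proves \eqref{eq:two}.
\end{proof}

\section{Characters with many conjugates}\label{sec:conjugates}
Call $p$ \emph{admissible} if $\chi$ restricts to an irreducible Brauer character
modulo $p$. The same is then true of its conjugates, and we let $f_p\le f$ be the
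number of distinct Brauer characters so obtained. If $p\nmid N$, then $p$ is
admissible and $f_p=f$.

\begin{proposition}[All reductions modulo one prime]\label{prop:many}
If $p$ is admissible and $p_0\le p\le\lambda^{1/20}$, then
$\PP(\cF_V)\le2p^{-f_p/8}$.
\end{proposition}
\begin{proof}
An abelian Galois group permutes the $f_p$ Brauer characters transitively, so their
Frobenius orbits have a common size $a$. Each orbit gives a simple $\F_pG$-module
$\F_q^n$, with $q=p^a$, on which $X$ is singular when $\cF_V$ occurs. Choose a
maximal family $S_1,\ldots,S_l$ of these modules, no two isomorphic or dual to one
another. Then $b=la$ satisfies $f_p/2\le b\le f$, and in particular $n^2b\le N$.

Let $\cB_i\subseteq\F_p^G$ be the span of the matrix coefficients of $S_i$ and
$\widehat S_i$. It is translation invariant and has dimension at most $2n^2a$, and
the sum of the $\cB_i$ is direct. For $v=(v_i)\in\bigoplus S_i$ we therefore have
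$\cC_v=\bigoplus\cC_{v_i}$, with $\cC_{v_i}\subseteq\cB_i$. Apply Markov's
inequality to the number of $v$ with $Xv=0$ and all $v_i\ne0$. By
\eqref{eq:inversion}, \eqref{eq:weight}, and Lemma~\ref{lem:types}(i),
\begin{equation}\label{eq:firstmoment}
 \PP(\cF_V)\le2(2q^{-1/2})^l\,\Sigma,\qquad
 \Sigma=\EE_v\sum_{\psi\in\cC_v}e^{-\theta\wt(\psi)},\qquad\theta=\frac1{2p^2},
\end{equation}
where the $v_i$ are independent uniform nonzero vectors. It suffices to prove
$\Sigma\le e^{2b}$, since then
$\PP(\cF_V)\le2(2e^2p^{-1/2})^b\le2p^{-b/4}$.

Suppose first that $n\le p^{10}$. Then $N/(n^2b)\ge\lambda/n\ge p^{10}$.
Lemma~\ref{lem:one}, applied to $\bigoplus\cB_i$, gives
\[
 \Sigma\le(1+pe^{-p^8/4})^{2p^{20}b}\le e^b.
\]

Now suppose that $n>p^{10}$, and put $t=4p^5b$. Lemma~\ref{lem:two} with $D=nb$
gives, for every $v$,
\[
 \sum_{\psi\in\cC_v}e^{-\theta\wt(\psi)/2}\le\exp(864bp^2\log^2p)\le e^{p^3b}.
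\]
The terms of weight greater than $t$ thus contribute at most
$e^{-\theta t/2}e^{p^3b}=1$ to $\Sigma$. For a nonempty set
$J\subseteq\{1,\ldots,l\}$, apply Lemma~\ref{lem:one} to
$\bigoplus_{i\in J}\cB_i$, with $D=2n^2a|J|$ and with parameter
$\theta'=(D/N)\log(pn^2)$. The number of functions of weight at most $t$ in this
space is at most
\[
 e^{\theta't}(1+n^{-2})^D
 \le\exp\bigl(a|J|(8p^5\log(pn^2)+2)\bigr)\le q^{(n-2)|J|},
\]
where the last step uses $p^5<\sqrt n$ and $p\ge p_0$. By
Lemma~\ref{lem:types}(iii), a function whose nonzero components are indexed by $J$
belongs to $\cC_v$ with probability at most $q^{(2-n)|J|}$. Each $J$, including the
empty set, therefore contributes at most one. Hence $\Sigma\le1+2^l\le e^{2b}$.
\end{proof}

When $\lambda$ is small, every prime below $\lambda^{1/20}$ may divide $N$. We show
that most of them are admissible nevertheless. Write $|G|_p$ for the order of a
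Sylow $p$-subgroup. We use the following theorem of Dade~\cite{Dade}. If a
$p$-block has a cyclic defect group of order $P>1$, then for some divisor $h$ of
$p-1$ it has $h$ irreducible Brauer characters and $h+(P-1)/h$ ordinary irreducible
characters, and all its decomposition numbers are $0$ or $1$.

\begin{lemma}[Admissible primes]\label{lem:admissible}
All but at most $2\log_2\lambda$ primes $p\ge5$ are admissible and satisfy
$f_p\ge f/|G|_p$.
\end{lemma}
\begin{proof}
The Galois group of the $N$th cyclotomic field is the direct product of the groups
$I_p=(\Z/|G|_p\Z)^\times$. The stabilizer $\Gamma$ of $\chi$ has order at most
$N/f\le\lambda^2$. Hence $\Gamma\cap I_p$ is nontrivial for at most
$2\log_2\lambda$ primes. Let $p\ge5$ be any other prime dividing $N$, and put
$P_0=|G|_p$.

Then $\chi$ has $|I_p|\ge4P_0/5$ distinct conjugates under $I_p$. They agree on
$p$-regular elements, and so lie in one block. The group $G$ has an element of
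order $P_0$. This is Cauchy's theorem if $P_0=p$. If $P_0>p$ and there were no such
element, then $\chi$ would take values in the $(N/p)$th cyclotomic field, which is
fixed by a nontrivial subgroup of $I_p$. Thus the block has a cyclic defect group,
of order $P\le P_0$. Here $P>1$, because the block contains several characters.

The decomposition matrix has rank $h$, has $h+(P-1)/h$ rows, and has at least
$4P_0/5$ equal rows. It follows that $(P_0-1)/h\ge4P_0/5-1$, which forces $h=1$.
So $p$ is admissible, and the block contains at most $P_0$ ordinary irreducible
characters. This applies to every conjugate of $\chi$. Conjugates with the same
Brauer character share a block, and hence $f_p\ge f/P_0$.
\end{proof}

For bounded $\lambda$ we use central elements in place of a prime.

\begin{lemma}[Class sums]\label{lem:classes}
For every fixed $\lambda_0$ there are $C,c>0$ such that $\PP(\cF_V)\le Ce^{-cN}$
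whenever $\lambda\le\lambda_0$.
\end{lemma}
\begin{proof}
Partition $G\setminus\{1\}$ into \emph{cells}. These are the conjugacy classes $K$
in the directed model, and the sets $K\cup K^{-1}$ in the undirected model. The sum
of a cell acts as a scalar in the representation affording $\chi$. Together with
$1$, these scalars span $\Q(\chi)$ in the first model, and its maximal real
subfield in the second. So at least $f/2-1$ cells have scalars that are linearly
independent over $\Q$. At least $f/4-1$ of them have size at most
$4N/f\le4\lambda_0^2$. On each such cell the coefficients of $X$ are all equal with
probability at least $2^{-4\lambda_0^2}$, independently.

Condition on which of these cells are constant, say $m$ of them, and on all
coefficients outside those $m$ cells. Then $X$ acts as a fixed $n\times n$ matrix
plus a scalar that is uniform on $2^m$ values. At most $n$ values make it singular.
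Hence
\[
 \PP(\cF_V)\le n\,\EE2^{-m}\le\lambda_0\bigl(1-2^{-4\lambda_0^2-1}\bigr)^{f/4-1},
\]
and $f\ge N/\lambda_0^2$.
\end{proof}

\section{Counting modulo a prime power}\label{sec:power}
This section proves the following bound, which does not require $\chi$ to have many
conjugates.

\begin{proposition}[Prime powers]\label{prop:power}
Let $p\nmid N$ with $p\ge\max\{p_0,\log N\}$, and let $j\ge1$. If
\begin{equation}\label{eq:hypotheses}
 n\ge8j^2,\qquad\lambda\ge p^{12}j^4f,
\end{equation}
then $\PP(\cF_V)\le12p^{-j/2}$.
\end{proposition}

Assume these hypotheses. Take $L=R^n$ as in (B), for the factor of $\Z_pG$
belonging to $\chi$. Then $a\le f$, and $\cF_V$ implies $\det\rho(X)=0$. Put
\begin{equation}\label{eq:parameters}
 r=na=\dim_{\F_p}S,\qquad D=2jr,\qquad\tau=Dp^3/N,\qquad Y=Y_\tau.
\end{equation}
By \eqref{eq:sizes}, we have $r^2\le aN$, $r\le N/\lambda$, and $D\le2N$. Suppose
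that $u$ generates an $\F_pG$-module $W$ of dimension at most $D$. The map
$w\mapsto\psi_{u,w}$ is then injective. Equations \eqref{eq:walk} and
\eqref{eq:weight}, with Lemma~\ref{lem:one}, give
\begin{equation}\label{eq:equidistribution}
 \max_x\PP(Yu=x)\le\frac{(1+pe^{-4p})^D}{|W|}\le\frac2{|W|}.
\end{equation}

\subsection{Concentration from a single Fourier coefficient}
\begin{lemma}[Duality inequality]\label{lem:duality}
Let $U$ be a $G$-module that is a finite abelian $p$-group of rank at most $D$,
with every composition factor of order at least $p^r$. Suppose that $v\in U$ and
$w\in\widehat U$ satisfy $\psi_{v,w}\ne0$ and $\cE(\psi_{v,w})\le t$. Then
\begin{equation}\label{eq:duality}
 |U|\,\PP(Yv=0)\,\PP(Yw=0)\ge\tfrac18\,p^r\exp(-6p^2\tau^2Nt).
\end{equation}
\end{lemma}
\begin{proof}
Replace $U$ by the submodule $U_1$ generated by $v$, and replace $w$ by its
restriction. This divides $|U|$ by $|U_1^\perp|$. It multiplies $\PP(Yw=0)$ by at
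most the same factor, because zero is a most likely value of $Yw$. So the left side
of \eqref{eq:duality} does not increase, and $\psi_{v,w}$ is unchanged. Repeating
this with the roles exchanged, we may assume that $v$ generates $U$ and $w$
generates $\widehat U$. These modules are nonzero, since $\psi_{v,w}\ne0$.

For $x\in\widehat U$, put $\|x\|=\cE(\psi_{v,x})^{1/2}$. For each $g$, the value
$\psi_{v,Yw}(g)$ is obtained by evaluating $h\mapsto\psi_{v,w}(h^{-1}g)$ at $Y$.
Consequently
\[
 \EE\|Yw\|^2=\frac N2\bigl(1-e^{-\tau\cE(\psi_{v,w})}\bigr)\le\frac{\tau Nt}2.
\]
Put $T=2\tau Nt$ and $A=\{x:\|x\|^2\le T\}$. Then $\PP(Yw\in A)\ge3/4$. This has
two consequences. First,
\[
 |A|\ge\frac3{4\,\PP(Yw=0)}.
\]
Second, by \eqref{eq:equidistribution} for $\widehat U/p\widehat U$, the set $A$
meets at least $\frac38p^r$ cosets of $p\widehat U$.

Next we bound the fibers of $x\mapsto px$ on $A$. Two points in one fiber differ by
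an element $y$ with $py=0$ and $\|y\|^2\le4T$. The elements with $py=0$ form the
character group of $U/pU$. By \eqref{eq:walk} and \eqref{eq:equidistribution},
each fiber has size at most
\[
 e^{4\tau T}\sum_{py=0}e^{-\tau\|y\|^2}
 =e^{4\tau T}\,|U/pU|\,\PP(Yv\in pU)\le2e^{4\tau T}.
\]
Add the elements of $pA=\{px:x\in A\}$ to representatives in $A$ of distinct cosets
of $p\widehat U$. The sums are distinct, and each has norm at most $(p+1)\sqrt T$.
Therefore
\[
 |U|\,\PP(Yv=0)=\sum_{x\in\widehat U}e^{-\tau\|x\|^2}
 \ge\frac38p^r\cdot\frac{3e^{-4\tau T}}{8\,\PP(Yw=0)}\cdot e^{-(p+1)^2\tau T}.
\]
Since $4+(p+1)^2\le3p^2$, this proves \eqref{eq:duality}.
\end{proof}

\subsection{Kernels of the comparison walks}
Write $K(Z)$ for the number of vectors of $M=L/p^jL$ annihilated by $Z$.

\begin{lemma}[Kernel moments]\label{lem:moments}
We have
\begin{equation}\label{eq:moments}
 \EE K(Y)^2\le2^{2j+1}q^{j^2},\qquad
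 \EE K(Y_{1/16}^\natural)\le\exp(2p^3j^2a).
\end{equation}
\end{lemma}
\begin{proof}
The module $M$ has a filtration with $j$ quotients isomorphic to $S$. So $K(Z)$ is
at most the number of tuples in $S^j$ annihilated by $Z$. The number of tuples in
$S^m$ whose entries span an $i$-dimensional space over $\F_q$ is at most
$\binom miq^{ni+i(m-i)}$, and each such tuple generates a module isomorphic to
$S^i$. Taking $m=2j$ and using \eqref{eq:equidistribution},
\[
 \EE K(Y)^2\le2\sum_i\binom{2j}iq^{i(2j-i)}\le2^{2j+1}q^{j^2}.
\]
For the second bound take $m=j$. Apply Lemma~\ref{lem:two} with dimension $jr$ and
$\theta=1/(4p^2)$. Together with \eqref{eq:walk}, \eqref{eq:weight},
Lemma~\ref{lem:types}(ii), and $r^2\le aN$, it gives
\[
 \PP(Y_{1/16}^\natural\mathbf v=0)\le q^{-i(n-i)}\exp(p^3j^2a)
\]
for a tuple $\mathbf v$ of rank $i$. The sum over all tuples is at most
$2^jq^{j^2}\exp(p^3j^2a)$, which suffices.
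\end{proof}

\subsection{The three ranges of Fourier coefficients}
\begin{proof}[Proof of Proposition~\ref{prop:power}]
Let $z,k$ be given by Lemma~\ref{lem:types}(i). Markov's inequality and
\eqref{eq:inversion} yield
\begin{equation}\label{eq:threeranges}
 \PP(\cF_V)\le\frac2k\cdot\frac1{|M|}\sum_{v\text{ primitive}}\
 \sum_{w\in\widehat M}e^{-\cE(\psi_{v,w}^\natural)/8}.
\end{equation}
Put $t=32p^3j^2a$. We split the double sum, normalized by $|M|$, into three parts.

The pairs with $\psi_{v,w}^\natural=0$ contribute at most $z$.

By \eqref{eq:walk} and \eqref{eq:moments}, the pairs with
$\cE(\psi_{v,w}^\natural)>t$ contribute at most
\[
 e^{-t/16}\,\EE K(Y_{1/16}^\natural)\le1.
\]

Let $\mathcal N$ be the number of remaining pairs. By \eqref{eq:hypotheses} and
\eqref{eq:parameters},
\[
 6p^2\tau^2Nt=768p^{11}j^4a\,\frac{r^2}N
 \le768p^{11}j^4f\,\frac r\lambda\le r.
\]
The right side of \eqref{eq:duality} is thus at least $p^{r/2}$. Note that $Y$
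annihilates exactly $K(Y^*)$ vectors of $\widehat M$, and that $Y^*$ has the same
law as $Y$.

In the directed model, apply Lemma~\ref{lem:duality} with $U=M$ and sum over the
remaining pairs. This gives
\[
 \mathcal N p^{r/2}\le|M|\,\EE K(Y)\,\EE K(Y^*)\le|M|\,\EE K(Y)^2.
\]
In the undirected model, apply it with $U=M\oplus\widehat M$, to the vector $(v,w)$
and the character $(w,v)$. Their matrix coefficient is
$w(gv)+w(g^{-1}v)=\psi_{v,w}^\natural(g)$. The two probabilities in
\eqref{eq:duality} are now equal, so
\[
 |M|\,\PP(Yv=0,\ Yw=0)\ge p^{r/4}.
\]
Summing gives
$\mathcal Np^{r/4}\le|M|\,\EE(K(Y)K(Y^*))\le|M|\,\EE K(Y)^2$. In either model,
since $p^r=q^n$ and $n\ge8j^2$,
\[
 \mathcal N/|M|\le2^{2j+1}q^{j^2-n/4}\le1.
\]
Hence \eqref{eq:threeranges} is at most $2(z+2)/k\le6z/k\le12p^{-j/2}$.
\end{proof}

\section{Representations of large dimension}\label{sec:large}
\begin{proof}[Proof of Theorem~\ref{thm:large}]
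Fix $\lambda_0$ so large that, for all $\lambda\ge\lambda_0$, the interval
$[p_0,\lambda^{1/20}]$ contains more than $2\log_2\lambda+2$ primes. By increasing
$C$, we may assume that $N$ is large. Recall that $d\le N$.

If $\lambda\le\lambda_0$, apply Lemma~\ref{lem:classes}.

Suppose that $\lambda_0<\lambda<N^{1/4}$, so that $f\ge N^{1/2}$. At most two primes
have $|G|_p>N^{1/3}$. By Lemma~\ref{lem:admissible}, there is an admissible
$p\in[p_0,\lambda^{1/20}]$ with $f_p\ge N^{1/6}$. Proposition~\ref{prop:many} gives
$\PP(\cF_V)\le2\exp(-N^{1/6}/8)$, which implies \eqref{eq:large}.

Finally, suppose that $\lambda\ge N^{1/4}$. At most $100$ primes in
$[N^{1/100},2N^{1/100}]$ divide $N$, so we may choose a prime $p\nmid N$ in this
interval. Put $j=\lfloor d^{1/40}\rfloor$. If $f\ge j$, then
Proposition~\ref{prop:many} applies, because $p^{20}\le\lambda$, and gives
$\PP(\cF_V)\le2p^{-j/8}$. If $f<j$, then $j\ge2$ and
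\[
 n^2\ge d/f\ge j^{39}\ge64j^4,\qquad
 p^{12}j^4f\le2^{12}N^{12/100+1/8}\le\lambda.
\]
Proposition~\ref{prop:power} gives $\PP(\cF_V)\le12p^{-j/2}$. Both bounds imply
\eqref{eq:large}. The last assertion of the theorem follows by a union bound over
at most $N$ modules.
\end{proof}

Below we use Jordan's theorem that, for each $d$, the finite subgroups of
$GL_d(\Q)$ fall into finitely many conjugacy classes.

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
For (i), Theorem~\ref{thm:large} leaves only the modules of dimension at most an
absolute constant. The image of $G$ in such a module is one of finitely many matrix
groups, so there are at most $C^s$ of them. For each of them the kernel of the
action has order $\gg N$. Condition on the coefficients outside this kernel. Then
$X$ acts as a fixed matrix plus a scalar, and the scalar is a sum of independent
bits with weights $1$ or $2$. By the Erd\H os--Littlewood--Offord inequality, it
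takes each value with probability $O(N^{-1/2})$. At most $d$ values make $X$
singular.

For (ii), a simple group acts faithfully on each nontrivial irreducible module, so
the least dimension of such a module tends to infinity with $N$. On the trivial
module, $X$ is singular only if $X=0$, which has probability at most
$2^{-(N-1)/2}$. Now apply Theorem~\ref{thm:large}.

For $S_m$ with $m\ge5$, every irreducible module other than the trivial and sign
modules has dimension at least $m-1$. In the directed model, $X$ vanishes on the
sign module with probability $2^{1-N}\binom{N-1}{N/2}\sim\sqrt{2/(\pi N)}$.
\end{proof}

\section{Representations of bounded dimension}\label{sec:small}
We now work in the directed model. The element $\sum_gg$ acts as zero on every
nontrivial irreducible module. So replacing each $x_g$ by $1-x_g$, or by $2x_g-1$,
preserves all the events $\cF_V$ with $V$ nontrivial. Their joint law is therefore
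unchanged if we make $x_1$ an independent uniform bit, as we now do. It is also
their joint law for independent signs.

\subsection{Singular elements of an order}
For integer matrices, the following count is due, in a sharper form, to
Katznelson~\cite{Katznelson}.

\begin{lemma}[Singular matrices over a division algebra]\label{lem:count}
Let $\Delta$ be a division algebra of dimension $\delta$ over $\Q$, let $\nu\ge2$,
and put $d=\nu\delta$. Fix an order in $M_\nu(\Delta)$ and a Euclidean norm. For
$T\ge2$, the number of elements of the order that have norm at most $T$ and are not
invertible in $M_\nu(\Delta)$ is $\asymp T^{(\nu-1)d}\log T$.
\end{lemma}
\begin{proof}
By commensurability, we may take the order to be $M_\nu(\cO)$ for an order $\cO$ of
$\Delta$, and we may assume that $T$ is large. Normalize the norms so that nonzero
vectors of $\cO^\nu$ have norm at least one, and so that the norm of a matrix
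bounds the norms of its columns.

Let $W\subseteq\Delta^\nu$ be a right subspace of dimension $k\ge1$. Let $m_i$ be
the least radius of a ball containing $i$ vectors of $W\cap\cO^\nu$ that are
independent over $\Delta$. The $l$th successive minimum of the lattice
$W\cap\cO^\nu$ is at least $m_{\lceil l/\delta\rceil}$. So, if $m_k\le T$, this
lattice has $\ll\prod_i(T/m_i)^\delta$ points of norm at most $T$. Hence
$\ll\prod_i(T/m_i)^d$ matrices of norm at most $T$ have column space $W$. There are
none if $m_k>T$.

Fix the dyadic ranges of the $m_i$. There are $\ll\prod_im_i^d$ tuples $(b_i)$ of
lattice vectors with $|b_i|\ll m_i$. Each $W$ is spanned by
$\gg(m_k/m_1)^\delta$ such tuples: for $k\ge2$, one may add $b_1\gamma$ to $b_k$
for any $\gamma\in\cO$ with $|\gamma|\le m_k/m_1$. The number of matrices of rank
$k$ is therefore
\begin{equation}\label{eq:rankcount}
 \ll T^{kd}\sum_{\substack{1\le m_1\le\cdots\le m_k\le T\\\text{dyadic}}}
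 (m_1/m_k)^\delta\ll T^{kd}\log T.
\end{equation}
Summing over $k<\nu$ proves the upper bound.

For the lower bound, write $m(\ell)$ for the minimum of a line $\ell$ over
$\Delta$. Of the $\asymp Q^d$ lattice vectors of norm at most $Q$, the number lying
on lines with $m(\ell)\le\varepsilon Q$ is
\[
 \ll\sum_{\substack{m\le\varepsilon Q\\\text{dyadic}}}m^d(Q/m)^\delta
 \ll\varepsilon^{d-\delta}Q^d.
\]
For a small fixed $\varepsilon$ and all large $Q$, it follows that $\gg Q^d$ lines
have $\varepsilon Q<m(\ell)\le Q$. Hence
$\sum_{m(\ell)\le\sqrt T}m(\ell)^{-d}\gg\log T$.

The $\gg T^{\nu d}$ matrices of norm at most $T/2$ send a shortest vector of $\ell$
to $\ll(Tm(\ell))^d$ different vectors. Taking differences within a largest fiber,
we find $\gg T^{(\nu-1)d}m(\ell)^{-d}$ matrices of norm at most $T$ that annihilate
$\ell$. This produces $\gg T^{(\nu-1)d}\log T$ pairs consisting of a matrix and a
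line in its kernel with $m(\ell)\le\sqrt T$. By \eqref{eq:rankcount}, matrices of
rank at most $\nu-2$ occur in only $\ll T^{(\nu-2)d+d/2}\log T$ pairs. Every other
matrix occurs in at most one.
\end{proof}

\subsection{First and second moments}
\begin{lemma}\label{lem:small}
Let $V,V'$ be nonisomorphic nontrivial irreducible $\Q G$-modules of dimension at
most $d_1$. Then
\begin{equation}\label{eq:small}
 \PP(\cF_V)\asymp_{d_1}\alpha_V,\qquad
 \PP(\cF_V\cap\cF_{V'})\ll_{d_1}\alpha_V\alpha_{V'}.
\end{equation}
The first assertion concerns $V$ alone.
\end{lemma}
\begin{proof}
Let $H$ be the image of $G$ acting on $V$, or on $V\oplus V'$, and let $\Lambda$ be
the $\Z$-span of $H$, of rank $\omega$. Up to conjugacy there are finitely many
choices of $H$, so constants depending on $H$ depend only on $d_1$. We may assume
that $N$ is large. Put $m=N/|H|$. Since $\sum_{h\in H}h=0$, the element $X$ acts as
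\[
 \bar X=\sum_{h\in H}b_hh,
\]
where the $b_h+\lfloor m/2\rfloor$ are independent binomial variables with
parameters $m$ and $1/2$. We have $\PP(b_h=b)\ll m^{-1/2}e^{-cb^2/m}$ for all $b$,
and $\PP(b_h=b)\gg m^{-1/2}$ for $|b|\le\sqrt m/2$. The surjection $\Z^H\to\Lambda$
splits, and its kernel has rank $|H|-\omega$. Summing over its fibers gives, for
$x\in\Lambda$,
\begin{equation}\label{eq:local}
 \PP(\bar X=x)\ll N^{-\omega/2}e^{-c|x|^2/N},\qquad
 \PP(\bar X=x)\gg N^{-\omega/2}\quad\text{if }|x|\le c\sqrt N.
\end{equation}

For a single module, $\Lambda$ is an order in an algebra $M_\nu(\Delta)$, with
$d=\nu\dim_\Q\Delta$ and $\omega=\nu d$. If $\nu=1$, only $x=0$ is singular. If
$\nu\ge2$, apply Lemma~\ref{lem:count} on dyadic shells. In both cases
\eqref{eq:local} gives $\PP(\cF_V)\asymp\alpha_V$. For two modules, $\Lambda$ has
finite index in the product of the two corresponding orders. The upper bound in
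\eqref{eq:local}, summed over pairs of singular elements, then factors and gives the
second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
By Theorem~\ref{thm:large}, there is $d_1>d_0$, depending only on $d_0$, such that
the modules of dimension greater than $d_1$ contribute $O(N^{-d_0})$. By
Lemma~\ref{lem:small}, each of the at most $N$ modules with $d_0<\dim V\le d_1$
contributes $\ll N^{-(d_0+1)/2}\log N$, and the nontrivial modules of dimension at
most $d_0$ together contribute $\ll\mu$. The trivial module contributes $2^{1-N}$.
This proves the upper bound.

For the lower bound, assume $\mu>0$, and let $\xi$ count the nontrivial $V$ with
$\dim V\le d_0$ for which $\cF_V$ occurs. By \eqref{eq:small},
\[
 \PP(\xi>0)\ge\frac{(\EE\xi)^2}{\EE\xi^2}\gg\frac{\mu^2}{\mu+\mu^2}
 \gg\min\{1,\mu\}.
\]
For independent signs only the trivial module behaves differently. Its probability
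is zero for odd $N$, and is $\asymp N^{-1/2}$ for even $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:criterion}]
The nontrivial rational characters of degree one correspond to the subgroups of
index two. The irreducible finite subgroups of $GL_2(\Q)$ are the cyclic groups of
orders $3,4,6$, which span quadratic fields, and the dihedral groups of orders
$6,8,12$, which span $M_2(\Q)$. Each has exactly one faithful irreducible rational
representation of dimension two. Thus
$\mu(G,2)=t_1N^{-1/2}+t_2N^{-1}+t_3N^{-1}\log N$. Apply Theorem~\ref{thm:order}
with $d_0=2$.
\end{proof}

\begin{remark}[What is not determined]
We have not optimized the exponent $1/40$ in \eqref{eq:large}; for fixed $d$,
Lemma~\ref{lem:small} shows that the true power of $N$ in the directed model is
$-d/2$. In the undirected model, Theorem~\ref{thm:large} reduces the problem to
representations of bounded dimension, but for each of those we prove only the bound
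$O(N^{-1/2})$. An undirected analogue of Theorem~\ref{thm:order} would require
counting singular self-adjoint elements of an order, which we do not carry out.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Adamczak} R.~Adamczak, Random non-Abelian $G$-circulant matrices. Spectrum
of random convolution operators on large finite groups, arXiv:1712.04772.
\bibitem{BM} L.~M.~J. Bazzi and S.~K. Mitter, Some randomized code constructions from
group actions, \emph{IEEE Trans. Inform. Theory} 52 (2006).
\bibitem{CTV} K.~P. Costello, T.~Tao, and V.~Vu, Random symmetric matrices are almost
surely nonsingular, \emph{Duke Math. J.} 135 (2006).
\bibitem{Dade} E.~C. Dade, Blocks with cyclic defect groups, \emph{Ann. of Math.} 84
(1966), 20--48.
\bibitem{Ferber} A.~Ferber, Singularity of random symmetric matrices -- simple proof,
\emph{C. R. Math. Acad. Sci. Paris} 359 (2021).
\bibitem{Grebennikov} A.~Grebennikov, Optimal bound for the polynomial
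Littlewood--Offord problem, arXiv:2610.08708.
\bibitem{Halasz} G.~Hal\'asz, Estimates for the concentration function of
combinatorial number theory and probability, \emph{Period. Math. Hungar.} 8 (1977).
\bibitem{HSW} X.~Hu, Z.~Song, and X.~Wu, Sharp singularity asymptotics for discrete
random matrices, arXiv:2609.39463.
\bibitem{Huang} J.~Huang, Invertibility of adjacency matrices for random $d$-regular
graphs, \emph{Duke Math. J.} 170 (2021).
\bibitem{KKS} J.~Kahn, J.~Koml\'os, and E.~Szemer\'edi, On the probability that a
random $\pm1$-matrix is singular, \emph{J. Amer. Math. Soc.} 8 (1995), 223--240.
\bibitem{Katznelson} Y.~R. Katznelson, Singular matrices and a uniform bound for
congruence groups of $SL_n(\Z)$, \emph{Duke Math. J.} 69 (1993).
\bibitem{Komlos} J.~Koml\'os, On the determinant of $(0,1)$ matrices, \emph{Studia
Sci. Math. Hungar.} 2 (1967).
\bibitem{Meckes} M.~W. Meckes, Some results on random circulant matrices,
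arXiv:0902.2472.
\bibitem{MeckesAbelian} M.~W. Meckes, The spectra of random abelian $G$-circulant
matrices, arXiv:1109.5675.
\bibitem{Miller} N.~Miller, On the singularity probability of random circulant
Bernoulli matrices, arXiv:2411.17577.
\bibitem{RS} A.~Rao and O.~Sprumont, A criterion for decoding on the BSC,
arXiv:2202.00240.
\bibitem{SZ} J.~Siemons and A.~Zalesski, Remarks on singular Cayley graphs and
vanishing elements of simple groups, arXiv:1804.01204.
\bibitem{Tikhomirov} K.~Tikhomirov, Singularity of random Bernoulli matrices,
\emph{Ann. of Math.} 191 (2020).
\end{thebibliography}

\end{document}
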